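\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\L{\mathcal{L}}
\def\F{\mathcal{F}}
\def\V{\mathcal{V}}
\def\S{\Sigma}
\def\msplit{\rightharpoonup}

\begin{document}

\title{Maximal splitting sequences and rectangles of fixed width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Agol's theorem that maximal splitting sequences of a pseudo-Anosov map are eventually periodic, by identifying their late terms explicitly. This yields the layered veering triangulation and its uniqueness. A telescoping product then gives Agol's bound on the number of tetrahedra.
\end{abstract}

\maketitle

\section{Introduction}
Agol \cite{Agol}, building on ideas of Hamenst\"adt \cite{Ham}, proved that if one keeps splitting the heaviest branches of a train track suited to the stable lamination of a pseudo-Anosov map, the resulting sequence is eventually periodic. One period gives a canonical veering triangulation of the punctured mapping torus. His proof rests on the theorem of Penner and Harer that equivalent measured tracks have a common splitting \cite[Theorem 2.3.1]{PH}, and then shows that the common splitting can be reached by maximal splittings.

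In this paper we do not compare one track with another. Instead we say what the sequence becomes. For small $w$, once all branches of weight at least $w$ have been split, the dual edges are exactly the saddle connections which join the bottom to the top of a singularity-free rectangle of width $w$. This description does not mention the initial track, so periodicity follows at once. The proof is in Section \ref{sequences}. It uses only the flat structure of the map and the usual dictionary between tracks and foliations. In Section \ref{triangulations} we deduce the existence and uniqueness of the layered veering triangulation.

The use of singularity-free rectangles is due to Gu\'eritaud \cite{Gue}, who constructed the triangulation from Delaunay cellulations by squares; see also \cite{MT, Fra}. That construction does not treat the splitting sequence of a given track, and it quotes \cite{Agol} for uniqueness. The closest work to ours is that of Bell, Delecroix, Gadre, Guti\'errez-Romo and Schleimer \cite[Section 2]{BDGGS}. They start from a triangulation by saddle connections, show by tracking monochromatic triangles that forward flips eventually make it veering, and then compare veering triangulations by means of a partial order. Our Lemma \ref{shrink} is a version of the first step of their argument, and the idea of following the triangle at each prong comes from their paper and from Delecroix and Ulcigrai \cite{DU}. Fixing the width of the rectangles lets us do without the Delaunay cellulation, the colouring and the partial order. Lemma \ref{straighten} applies to arbitrary suited tracks, whose dual edges need not be saddle connections.

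Agol also bounded the number of tetrahedra in terms of the dilatation, refining the finiteness theorem of Farb, Leininger and Margalit \cite{FLM}. Agol and Tsang \cite{AT} found a gap in that argument, since the matrix involved can be reducible, and repaired it at the cost of a weaker bound. Tsang \cite{Tsang} later obtained a stronger bound than the original by studying Eulerian circuits in the dual graph. In Section \ref{dilatation} we prove the original bound in a few lines, without matrices.

\section{Definitions}
Let $\varphi$ be an orientation-preserving pseudo-Anosov map of $\S=\S_{g,n}$, with dilatation $\lambda$ and stable lamination $\L^s$, so that $\varphi(\L^s)=\lambda\L^s$. Let $X$ be the closed surface obtained by filling in the punctures. Let $Z\subset X$ consist of the punctures and the singularities, and put $\S^\circ=X-Z$. Every ideal triangulation of $\S^\circ$ has $E=6g-6+3|Z|$ edges.

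The invariant foliations give $\S^\circ$ a Euclidean atlas with transition maps $v\mapsto \pm v+c$ and with cone points at $Z$. In these charts $\varphi$ has derivative $\pm\,\mathrm{diag}(\lambda^{-1},\lambda)$, and the vertical foliation $\F$, with measure $|dx|$, represents $\L^s$ \cite{FLP, Th}. A \emph{prong} is a vertical ray issuing from a point of $Z$. A \emph{saddle connection} is a straight segment which meets $Z$ exactly in its endpoints. Distinct saddle connections are essential and non-homotopic as ideal arcs. No saddle connection is vertical or horizontal, since powers of $\varphi$ would make it arbitrarily short.

An ideal triangulation of $\S^\circ$ is \emph{transverse} if $\F$ foliates each triangle in the way that vertical lines foliate a Euclidean triangle with no vertical side. The edges need not be straight. The \emph{width} $|e|$ of an edge is its transverse measure. Each triangle has one \emph{large} side, whose width is the sum of the widths of the two \emph{small} sides. The vertex opposite the large side is the \emph{apex}. The leaf from the apex to the large side is the start of a prong, and this puts triangles in bijection with prongs. Transverse triangulations exist: any triangulation by saddle connections is one (see \cite[Section 2]{BDGGS}).

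A trivalent measured train track $(\tau,\mu)$ is \emph{suited} to $\L^s$ if $\mu$ is positive and represents $\L^s$, and the complementary regions of $\tau$ correspond to those of $\L^s$, cusp for cusp. (The last condition prevents cusps from colliding, which the splittings of \cite{Agol} do not allow.) Up to isotopy, these are exactly the tracks dual to transverse triangulations, with widths as weights and with large half-branches crossing large sides. This is the standard dictionary \cite{FLP, PH}. Given the track, gluing foliated triangles along its dual triangulation produces a foliation which is Whitehead equivalent to $\F$ and has the same singularities. It is isotopic to $\F$ because $\F$ has no saddle connections. We will work with the triangulations.

Suppose an edge $f=qr$ is large in both adjacent triangles, and let $p$ and $s$ be their apexes. The leaves through $p$ and $s$ cross $f$ at different points, as there is no vertical saddle connection. Name the ends of $f$ so that the horizontal order is $q,s,p,r$ (Figure \ref{fig}). To \emph{split} $f$ is to replace it by a transverse diagonal $e=ps$. This is dual to splitting a large branch. The new triangles have apexes $p$ and $s$, at the same prongs as before, and large sides $sr$ and $pq$. We have
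\begin{equation}\label{widths}
|f|=|qs|+|e|+|pr|.
\end{equation}

\begin{figure}[htb]
\begin{tikzpicture}[scale=.8]
\draw (0,1.2) node[left]{$q$} -- (1.4,3) node[above]{$s$} -- (4.4,1.7) node[right]{$r$} -- (2.8,0) node[below]{$p$} -- cycle;
\draw[thick] (0,1.2) -- node[above]{$f$} (4.4,1.7);
\node at (6,1.5) {$\longrightarrow$};
\begin{scope}[xshift=7.6cm]
\draw (0,1.2) node[left]{$q$} -- (1.4,3) node[above]{$s$} -- (4.4,1.7) node[right]{$r$} -- (2.8,0) node[below]{$p$} -- cycle;
\draw[thick] (2.8,0) -- node[right]{$e$} (1.4,3);
\end{scope}
\end{tikzpicture}
\caption{\label{fig} A split. The leaves of $\F$ are vertical.}
\end{figure}

An edge of greatest width is large on both sides, and no two such edges lie in one triangle. A \emph{maximal splitting}, written $T\msplit T'$, splits all of them.

\section{Splitting sequences}\label{sequences}
A \emph{rectangle} is an open rectangle $I\times H\subset\mathbb{R}^2$ together with a local isometry to $\S^\circ$ which takes vertical lines to leaves of $\F$. The map need not be injective. It extends continuously to a map from the closed rectangle to $X$.

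\begin{definition}
For $w>0$, let $A(w)$ be the set of saddle connections which run through some rectangle of width $w$, from an interior point of its bottom side to an interior point of its top side.
\end{definition}

Since $\varphi$ takes rectangles to rectangles and divides widths by $\lambda$,
\begin{equation}\label{equivariant}
\varphi(A(w))=A(w/\lambda).
\end{equation}

\begin{lemma}\label{disjoint}
Members of $A(w)$ do not cross themselves or each other.
\end{lemma}
\begin{proof}
Suppose that two such segments, in rectangles $R=I\times H$ and $R'=I'\times H'$, pass through the same point of $\S^\circ$. Place the rectangles in the plane so that their maps agree near this point, and hence on $R\cap R'$. The intervals $I$ and $I'$ have equal length, so we may assume $I'=I+t$ with $t\geq0$. Write the segments as $x=a(y)$ and $x=a'(y)$.

We claim that $a\leq a'$ at the top of $H\cap H'$. If $R'$ reaches higher than $R$, then the upper endpoint of the first segment is not in $R'$, since it maps to $Z$. Its $x$-coordinate is therefore in $I-I'$, which lies to the left of $I'$. If $R$ reaches higher, then likewise the second segment ends in $I'-I$, to the right of $I$. If the tops are level, then the two upper endpoints coincide, as there is no horizontal saddle connection. This proves the claim.

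In the same way, $a\leq a'$ at the bottom of $H\cap H'$. So the affine function $a'-a$ is nonnegative on $H\cap H'$ and vanishes at an interior point. It is therefore zero, and the segments coincide.
\end{proof}

Now let $T_0\msplit T_1\msplit\cdots$ be the maximal splitting sequence of any transverse triangulation, and let $w_i$ be the greatest width in $T_i$. Then $w_0>w_1>\cdots$.

\begin{lemma}\label{shrink}
The widths $w_i$ tend to $0$.
\end{lemma}
\begin{proof}
Suppose their limit is positive. An edge narrower than the limit is never split, so at most $E$ such edges ever appear. Hence all widths that occur are at least some $b>0$. By \eqref{widths}, each split lowers the total width by at least $2b$, which cannot go on forever.
\end{proof}

\begin{lemma}\label{straighten}
There is $\epsilon>0$ with the following property. If an edge $e$ of the sequence is created by splitting an edge $f$ with $|f|<\epsilon$, then $e$ is homotopic along the leaves to a saddle connection which belongs to $A(w)$ whenever $|e|<w\leq|f|$.
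\end{lemma}
\begin{proof}
For each prong $\ell$, develop the triangle of $T_0$ at $\ell$ into the plane, with its apex at the origin and $\ell$ pointing up. Its two small sides form the graph of a continuous function $u_\ell$, with $u_\ell(0)=0$.

At every stage, the leaves through the interior of the large side of the triangle at $\ell$ run down through that triangle, and on to the graph of $u_\ell$, without meeting $Z$ on the way. This is clear for $T_0$. When the large side is split, extend this band of leaves up through the opposite triangle to its two small sides. The new large side is one of those two sides, so the assertion persists.

Now consider the split of $f$, with apexes $p=(0,0)$ and $s=(c,h)$ at prongs $\ell$ and $\ell'$. Let $J$ be the open interval of $x$-coordinates of $f$. The bands of the two triangles join along $f$ to give a local isometry to $\S^\circ$ from
\[
B=\{(x,y): x\in J,\ u(x)<y<v(x)\},
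\]
where $u(x)=u_\ell(x)$ and $v(x)=h-u_{\ell'}(c-x)$. We will square off the two ends of $B$.

Choose $\delta$ so that the $2\delta$-neighbourhoods of the points of $Z$ are disjoint Euclidean cones. There are finitely many prongs, so we can choose $\epsilon\leq\delta$ such that $|u_\ell(x)|<\delta$ for all $\ell$ and all $|x|<\epsilon$. Suppose $|f|<\epsilon$. Then $|u|<\delta$ and $|v-h|<\delta$ on $J$. Thus the bottom of $B$ lies in the cone at $p$, and for $x\neq0$ the leaf through $(x,u(x))$ stays in that cone and misses $Z$ while $|y|\leq\delta$. The corresponding statement holds at $s$.

The leaf $x=c$ rises from $(c,u(c))$ to the point $s$ of $Z$, and $c\ne 0$, so $h>\delta$. Prolong each leaf of $B$, where necessary, down to $y=0$ and up to $y=h$. The added pieces lie in the two cones and miss $Z$. Hence $R=J\times(0,h)$ is a rectangle, with $p$ in its bottom side and $s$ in its top side. The edge $e$ and the straight segment $ps$ are graphs over the same interval, so one slides to the other along the leaves of $B\cup R$. Finally, $R$ can be narrowed to any width $w\in(|e|,|f|\,]$, keeping $p$ and $s$ in the interiors of their sides.
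\end{proof}

The following contains \cite[Theorem 3.5]{Agol}.

\begin{theorem}\label{main}
Each $A(w)$ is a transverse triangulation. Let $(\tau_0,\mu_0)$ be any measured train track suited to $\L^s$, let $(\tau_i,\mu_i)$ be its maximal splitting sequence, and let $w_i$ be the greatest weight of $\mu_i$. For all large $i$, the track $(\tau_i,\mu_i)$ is dual to $A(w)$ whenever $w_i<w\leq w_{i-1}$. In particular, there are $k\geq 0$ and $m\geq1$ such that, up to isotopy,
\[
\tau_{k+m}=\varphi(\tau_k),\qquad \mu_{k+m}=\lambda^{-1}\varphi(\mu_k).
\]
\end{theorem}
\begin{proof}
Let $T_i$ be dual to $\tau_i$. By Lemma \ref{shrink}, only finitely many edges are initial or are created by splitting an edge of width at least $\epsilon$, and all of these eventually disappear. So for large $i$, each edge $e$ of $T_i$ was created by splitting some $f$ with $|f|<\epsilon$. If $w_i<w\leq w_{i-1}$, then
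\[
|e|\leq w_i<w\leq w_{i-1}\leq|f|.
\]
Lemma \ref{straighten} gives $T_i\subset A(w)$, up to isotopy and with the same widths. A triangulation is a maximal system of disjoint arcs, so $T_i=A(w)$ by Lemma \ref{disjoint}.

Thus $A(w)$ is a triangulation for all small $w$, and hence for all $w$ by \eqref{equivariant}. Take $k$ large and $T_k=A(w)$ as above. Then $\varphi(T_k)=A(w/\lambda)$ is a later term $T_{k+m}$ of the sequence, and its widths are those of $T_k$ divided by $\lambda$.
\end{proof}

\section{Triangulations}\label{triangulations}
Suppose we have a bi-infinite sequence of diagonal flips on $\S^\circ$, periodic under $\varphi$, in which every edge is created and later removed. Stacking one flat tetrahedron for each flip gives a taut ideal triangulation of $\S^\circ\times\mathbb{R}$ in the sense of \cite{Lac}. The angles $\pi$ at an edge come from the flips which create and remove it. The quotient is a \emph{layered} triangulation of the mapping torus of $\varphi|_{\S^\circ}$.

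\medskip
{\bf Main Construction:}
By Theorem \ref{main} and \eqref{equivariant}, as $w$ decreases from $\infty$ to $0$ the triangulations $A(w)$ run through a bi-infinite maximal splitting sequence which is periodic under $\varphi$. The widths in $A(\lambda^j)$ are $\lambda^j$ times those in $A(1)$, so every edge $e$ is created and later removed. If $\beta(e)$ is the width of the edge that $e$ replaces, then
\begin{equation}\label{life}
e\in A(w)\quad\Longleftrightarrow\quad |e|<w\leq\beta(e).
\end{equation}
Let $\V(\varphi)$ be the resulting layered triangulation. Simultaneous splits take place in different triangles, so their order is immaterial. By Theorem \ref{main}, every suited track leads to $\V(\varphi)$, which is therefore an invariant of the conjugacy class of $\varphi$.

\medskip
Fix an edge $e$ of a layered triangulation, and one side of $e$ in the surface. While $e$ is present, the triangle on that side changes whenever one of its other two sides is flipped. Call this a \emph{move} at the end of $e$ where the flipped side meets $e$. The triangulation is \emph{veering} if, for every $e$, there is at least one move on each side, all moves on one side are at one end of $e$, and all moves on the other side are at the other end. Seen from $e$, the triangles then move to the left on both sides or to the right on both sides, which is the definition in \cite{Agol}.

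\begin{prop}
The triangulation $\V(\varphi)$ is veering.
\end{prop}
\begin{proof}
When $e=ps$ is created, it is small on both sides, with apex $p$ on one and apex $s$ on the other. Consider the side with apex $p$. Only large sides are split, so the next move is at $s$. Figure \ref{fig} shows that after a split, each side of the quadrilateral either stays small with the same apex or becomes large. So the moves are at $s$ until $e$ becomes large, and after that there are no more. There is at least one, since $e$ is eventually split. On the other side the same holds with $p$ and $s$ exchanged.
\end{proof}

For completeness we also prove the converse \cite[Proposition 4.2]{Agol}. Here we follow Agol's outline, and Theorem \ref{main} does most of the work.

\begin{prop}
If a sequence of flips $(T_i)$ on $\S^\circ$ with $T_{i+m}=\varphi(T_i)$ gives a veering layered triangulation, then that triangulation is $\V(\varphi)$.
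\end{prop}
\begin{proof}
In each triangle, declare large the side whose flip removes the triangle. A flipped edge is then large on both sides. The veering condition says that a new edge is small on both sides, with apexes at opposite ends. So every flip has the combinatorics of Figure \ref{fig}. The number of apexes at a puncture is unchanged by such a flip, and it is positive because both ends of a new edge are apexes. Hence each $T_i$ is dual to a train track on $\S^\circ$.

Let $C_i$ be the cone of nonnegative measures on this track. It is nonzero, since every track carries a closed train path. Formula \eqref{widths} defines a linear map $C_{i+1}\to C_i$ which preserves the lamination and does not lower the total weight. By Brouwer's theorem, the composite $C_0\xrightarrow{\varphi}C_m\to C_0$ has an eigenvector with eigenvalue $\kappa\geq1$. This gives a measured lamination $\L$, carried by all of the tracks, with $\varphi(\L)=\kappa\L$. The only projectively invariant measured laminations are the stable and unstable ones \cite{Th}, so after scaling $\L=\L^s$. The weights are positive, because $\L^s$ meets every essential ideal arc in $\S^\circ$. So the $T_i$ are transverse and the flips are splits.

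Compare $T_0,T_1,\ldots$ with the maximal splitting sequence of $T_0$. In both sequences every edge is eventually split. A triangle survives until its large side is split, so the first split of either sequence can be commuted to the front of the other. Repeating this shows that they consist of the same splits. By Theorem \ref{main}, the sequences $(T_i)$ and $(A(w))$ therefore have the same splits of small width. By periodicity they have the same splits altogether, and so they give the same tetrahedra, glued along the same faces.
\end{proof}

\section{Example}
Let $\varphi=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on the once-punctured torus, so that $\lambda=\gamma^2$ with $\gamma$ the golden ratio. After scaling, the widths in consecutive triangulations $A(w)$ are
\[
(1,\gamma,\gamma^2)\msplit(\gamma^{-1},1,\gamma)\msplit(\gamma^{-2},\gamma^{-1},1).
\]
These two splits form one period, and give the two tetrahedra of the figure-eight knot complement. Each has $\beta(e)/|e|=\gamma^3$, and the product of the two ratios is $\gamma^6=\lambda^E$. This identity holds in general, and it is the basis of the next section.

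\section{Dilatation bounds}\label{dilatation}
The following is \cite[Theorem 6.2]{Agol}.

\begin{theorem}\label{bound}
If $\V(\varphi)$ has $N$ tetrahedra, then $2N+1\leq\lambda^E$. In particular, if $\lambda^{2g-2+\frac23n}\leq P$, then $N\leq\frac12(P^9-1)$.
\end{theorem}
\begin{proof}
Put $\rho(e)=\beta(e)/|e|$, which is invariant under $\varphi$. Let $e_1,\ldots,e_N$ be the edges created during one period. They represent all the $\varphi$-orbits of edges. The product of the $E$ widths in $A(w)$ is divided by $\rho(e_i)$ when $e_i$ is created, and by $\lambda^E$ over the whole period. Hence
\[
\rho(e_1)\cdots\rho(e_N)=\lambda^E .
\]
Let $\rho$ be the largest factor. By \eqref{life}, every edge of $A(w)$ has width at least $w/\rho$. Apply this to a split of $f$ creating $e$, with $w=|f|$. The three edges on the right of \eqref{widths} all lie in $A(w)$, so $\rho\geq3$, and
\[
\rho(e)=1+\frac{|qs|+|pr|}{|e|}\geq1+\frac2\rho .
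\]
Therefore
\[
\lambda^E\geq\rho\Bigl(1+\frac2\rho\Bigr)^{N-1}\geq\rho+2(N-1)\geq2N+1 .
\]

If $z\in Z$ has $k_z$ prongs, then $\sum(k_z-2)=4g-4$. Each of the $n$ punctures of $\S$ contributes at least $-1$ to this sum, and each other point contributes at least $1$. So $|Z|\leq4g-4+2n$ and $E\leq18g-18+6n$, which gives $\lambda^E\leq P^9$.
\end{proof}

A bounded number of tetrahedra can be glued in only finitely many ways. So for each $P$ only finitely many punctured mapping tori occur, which is the theorem of \cite{FLM}.

\section{Conclusion}
The three lemmas of Section \ref{sequences} use $\varphi$ only to rule out vertical and horizontal saddle connections. On any closed half-translation surface without them, every maximal splitting sequence of a transverse triangulation eventually agrees with $A(w)$.

Theorem \ref{bound} is weaker than Tsang's inequality $N\leq\frac12\lambda^{2E/3}$ \cite{Tsang}. Our proof estimates all but one of the factors $\rho(e_i)$ by the worst case. It would be interesting to know whether a more careful use of the same product reaches his exponent.

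\end{document}
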